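# Quadrupole shifts of the marginally stable circular orbits in Kerr–(anti-)de Sitter spacetime: closed forms and sign reversal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how a quadrupole moment displaces the innermost and outermost stable circular orbits of a test particle around a Kerr black hole with cosmological constant $\Lambda$. To leading order in the quadrupole, we give the shifts of the radius, angular velocity, energy, angular momentum and impact parameter in closed form, for any black hole spin $a$ and any $\Lambda$. The spin-induced, gravitoelectric and gravitomagnetic quadrupoles are all covered, and we find the sign of every shift throughout the parameter space. A sign pattern recently reported to be universal is so only for the impact parameter. In the spin-induced case we prove the whole pattern for all retrograde orbits, and for all $\Lambda\ge0$ when $a/M<9\sqrt{321}/169\approx0.954$. This bound is sharp. Near extremality the other four shifts all reverse, on innermost and on outermost orbits. We also obtain the shift of the value of $\Lambda$ at which the two orbits merge.

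## I. INTRODUCTION

The innermost stable circular orbit (ISCO) of a black hole fixes the inner edge of a thin disc and the end of a slow inspiral [1]. With a positive cosmological constant, the stable orbits also terminate at an outermost stable circular orbit (OSCO) [2–4]. We call either one a marginally stable circular orbit (MSCO).

An extended particle obeys the Mathisson-Papapetrou-Dixon (MPD) equations [5]. At pole-dipole order its ISCO has been studied with and without $\Lambda$ [6,7]. At quadrupole order, Steinhoff and Puetzfeld found the effective potential in Kerr spacetime for spin-induced and tidal moments [8]. Bini, Faye and Geralico expanded the Kerr ISCO to second order in the particle's spin [9]. The near-extremal throat was treated in Ref. [10], different spin supplementary conditions were compared in Refs. [11], and Hamiltonian formulations were recently developed in Refs. [12].

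Zhang and Jiang [13] included $\Lambda$ and compared numerically a particle having a spin-induced quadrupole with a pole-dipole particle. They found the following changes in absolute value, which we call the *standard pattern*:

- On both orbits the energy $e$, the angular momentum $j$ and the impact parameter $\chi=j/e$ increase.
- On the ISCO the radius $r$ increases and the angular velocity $\omega$ decreases.
- On the OSCO $r$ decreases and $\omega$ increases.

Their tables are for $a=0.9M$, and they state that the pattern persists over the whole parameter space. They leave tidal quadrupoles as an open problem.

In this paper we solve the problem analytically, tides included. We prove the pattern on its exact domain of validity and show that this domain is not the whole parameter space. The spin-induced ISCO shift at $\Lambda=0$ was already obtained in Ref. [9]. What is new, to our knowledge, is the solution for arbitrary $\Lambda$ and all three quadrupoles, the classification of the signs with sharp thresholds, and the shift of the merger point.

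Section II derives the shifts, Sec. III determines their signs, and Sec. IV concludes. We set $G=c=M=1$.

## II. EQUATIONS OF MOTION FOR TEST PARTICLES

### A. Basics

With $\lambda=\Lambda/3$, the metric is

$$
ds^2=-\frac{\Delta}{\Xi^2\Sigma}(dt-a\sin^2\theta\,d\phi)^2+\frac{\Sigma}{\Delta}dr^2+\frac{\Sigma}{\Delta_\theta}d\theta^2+\frac{\Delta_\theta\sin^2\theta}{\Xi^2\Sigma}\left[a\,dt-(r^2+a^2)d\phi\right]^2, \tag{1}
$$

where

$$
\Delta=(1-\lambda r^2)(r^2+a^2)-2r,\quad \Sigma=r^2+a^2\cos^2\theta,\quad \Delta_\theta=1+\lambda a^2\cos^2\theta,\quad \Xi=1+\lambda a^2 .
$$

We assume $\Xi>0$. The orbit lies outside a black hole, so $\Delta(r)>0$ and $\Delta$ has a zero in $(0,r)$.

The MPD equations read

$$
\frac{{\rm D}p_a}{d\tau}=-\frac12R_{abcd}u^bS^{cd}-\frac16J^{bcde}\nabla_aR_{bcde},\qquad
\frac{{\rm D}S^{ab}}{d\tau}=2p^{[a}u^{b]}+\frac43R^{[a}{}_{cde}J^{b]cde}. \tag{2}
$$

We impose $S^{ab}p_b=0$ and write $p^a=mn^a$ with $n^an_a=-1$. The internal structure is specified by the dependence of $m$ on the curvature [8,14]:

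$$
J^{abcd}=-6\,n_eu^e\,\frac{\partial m}{\partial R_{abcd}},\qquad
m^2=\mu^2-C R_{acbd}S^an^cS^bn^d-\frac{\mu\mu_2}{2}\mathcal E_{ab}\mathcal E^{ab}-\frac{4\mu\sigma_2}{3}\mathcal B_{ab}\mathcal B^{ab}. \tag{3}
$$

Here $S^a$ is the spin vector, and $\mathcal E_{ab}$ and $\mathcal B_{ab}$ are the electric and magnetic parts of the Weyl tensor relative to $n^a$. The mass $\mu$, the spin length $S$ and the coefficients $C,\mu_2,\sigma_2$ are constants. A black hole has $C=1$.

We consider equatorial states with $p^r=0$ and spin normal to the plane. In the Carter tetrad defined by the four squares in Eq. (1), $n^{(a)}=(\gamma,0,0,v)$. We put

$$
\gamma=\sqrt{1+v^2},\quad \beta=\frac v\gamma,\quad z=\beta^2,\quad N=\frac{\sqrt\Delta}{r},\quad \alpha=\frac ar,\quad g=\frac N\gamma .
$$

The Weyl tensor in this tetrad does not depend on $\Lambda$. The eigenvalues of $\mathcal E_{ab}$ are $r^{-3}(-2-3v^2,\,1+3v^2,\,1)$, and $\mathcal B_{ab}\mathcal B^{ab}=18r^{-6}v^2\gamma^2$. Hence $m^2/\mu^2=1-\epsilon_Sh_S-\epsilon_Eh_E-\epsilon_Bh_B$, with

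$$
h_S=\frac{1+3v^2}{r^3}-\lambda,\qquad h_E=\frac{1+3v^2+3v^4}{r^6},\qquad h_B=\frac{v^2+v^4}{r^6}. \tag{4}
$$

The couplings are $\epsilon_S=Cs^2$ with $s=S/\mu$, $\epsilon_E=3\mu_2/\mu$ and $\epsilon_B=24\sigma_2/\mu$. For $\lambda=0$ these are the mass corrections of Ref. [8]. For $C=1$, $h_S$ is the correction to the radial potential used in Ref. [13]. Its constant term fixes the normalization of $\mu$ and affects only $e$ and $j$.

First-order effects add, so we treat a single term $\epsilon h(r,v)$ and regard $\epsilon$ and $s$ as independent.

Let $e$ and $j$ be the Killing energy and angular momentum divided by $\mu$. Define $E=\Xi e$, $L=\Xi j$ and $x=L-aE$. Then

$$
E=\frac m\mu(N\gamma+\alpha v)+O(s),\qquad x=\frac m\mu\,rv+O(s),
$$

where the spin terms are analytic. Eliminating $v$ gives an effective potential $E=U(r,x)$, analytic in $s$ and $\epsilon$ near zero. At $s=0$,

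$$
U=U_0-\tfrac12\epsilon gh+O(\epsilon^2),\qquad U_0=N\gamma+\alpha v, \tag{5}
$$

where from now on $v=x/r$.

Let $D=-r\,\partial_r$ at fixed $x$. Appendix A shows from Eq. (2) that the circular orbits and their angular velocities are given exactly by

$$
DU=0,\qquad \omega=\frac{\nu}{1+a\nu},\qquad \nu\equiv\partial_xU. \tag{6}
$$

As in Ref. [13], stability means radial stability with aligned spin. An MSCO therefore satisfies $DU=D^2U=0$. Holding $x$ fixed is equivalent to holding $L$ fixed, because $\partial_xL=1+a\nu>0$ (Appendix B).

### B. Orbits of a structureless particle

Define

$$
W=\alpha+N\beta,\qquad w^2=\frac1r-\lambda r^2,\qquad \Phi=W^2-w^2,\qquad \Psi=4(1-z)w^2-\frac3r .
$$

For $U=U_0$ we have $\nu=W/r$. The elementary derivatives are

$$
D\alpha=\alpha,\quad D\beta=(1-z)\beta,\quad D\gamma=z\gamma,\quad N\,DN=\alpha^2-w^2,\quad Dw^2=\frac3r-2w^2 .
$$

They give, for all $r$ and $x$,

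$$
\begin{aligned}
&DU_0=\frac\Phi g,\qquad DW=(1-2z)W+\frac{\beta\Phi}{N},\qquad Dg=-\frac{2\beta W}{\gamma}+\frac{\Phi}{N\gamma},\\
&D\Phi=\Psi+2\Big(1-2z+\frac{\beta W}{N}\Big)\Phi,\qquad D\Psi=\frac{3(1-6z)}{r}-2(1+z)\Psi .
\end{aligned} \tag{7}
$$

An MSCO is thus characterized by $\Phi=\Psi=0$, and in particular $w\neq0$. We orient $\phi$ so that $W=w>0$. Then $a>0$ describes prograde orbits and $a<0$ retrograde ones. The condition $\Psi=0$ becomes

$$
rw^2=\frac{3}{4(1-z)},\qquad\text{that is,}\qquad \lambda r^3=\frac{1-4z}{4(1-z)}. \tag{8}
$$

So $z<1/4$, $z=1/4$ and $z>1/4$ correspond to $\Lambda>0$, $\Lambda=0$ and $\Lambda<0$. This is a compact form of the known geodesic conditions [3,15]. Appendix B shows that $\beta,e,j,\omega,\chi$ are all positive with our orientation.

Introduce

$$
\eta=\frac{a\beta}{\sqrt\Delta},\qquad q=\frac{\beta w}{N}=z+\eta,\qquad \mathcal L=D^2-2(1-2z)D .
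$$

At an MSCO, Eq. (7) yields

$$
D^3U_0=\frac{3(1-6z)}{rg},\qquad D\nu=2(1-z)\nu,\qquad Dg=-2qg,\qquad \mathcal L\nu=\mathcal Lg=0. \tag{9}
$$

Since $D\nu\ne0$, $x$ is stationary along the family of circular orbits at an MSCO. Along that family, therefore, $d(D^2U_0)/d\ln r=-D^3U_0$. It follows that the MSCO is an ISCO for $z>1/6$ and an OSCO for $z<1/6$. The two merge at $z=1/6$, where $D^4U_0=-5/(rg)\ne0$.

### C. Orbits of a particle with a quadrupole moment

Suppose $z\neq1/6$. The Jacobian of $(DU_0,D^2U_0)$ with respect to $(\ln r,x)$ is $D\nu\,D^3U_0\neq0$, so the MSCO depends analytically on $(s,\epsilon)$. For each characteristic quantity $X$,

$$
X(s,\epsilon)-X(s,0)=\epsilon\left[\delta X+O(|s|+|\epsilon|)\right], \tag{10}
$$

where $\delta X$ is evaluated at $s=0$. The left side is the difference between the pole-dipole-quadrupole and pole-dipole values. In the spin-induced case it equals $Cs^2\delta X+O(s^3)$. A nonzero $\delta X$ thus fixes its sign for all sufficiently small $s\ne0$.

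We linearize the marginal stability conditions, as is also done for self-force shifts [16]. With Eq. (5),

$$
D\nu\,\delta x=\tfrac12D(gh),\qquad -D^3U_0\,\frac{\delta r}{r}+D^2\nu\,\delta x=\tfrac12D^2(gh).
$$

The identities $\mathcal L\nu=\mathcal Lg=0$ decouple this system:

$$
\delta x=\frac{N\gamma}{4\nu}(Dh-2qh),\qquad -D^3U_0\,\frac{\delta r}{r}=\tfrac12\mathcal L(gh)=\tfrac12g\left[D^2h-(2+4\eta)Dh\right].
$$

The other shifts follow from

$$
\begin{aligned}
&\delta E=\nu\,\delta x-\tfrac12gh,\qquad \delta L=\delta x+a\,\delta E,\qquad E^2\delta\chi=E\,\delta x-x\,\delta E,\\
&\delta\nu=-D\nu\,\frac{\delta r}{r}+\partial_x\nu\,\delta x-\tfrac12\partial_x(gh).
\end{aligned}
$$

To simplify them we use

$$
E-\nu x=g,\quad \frac{g}{\nu x}=\frac{1-z}{q},\quad rg^2=\frac{3z}{4q^2},\quad x\,\partial_x\nu=\frac{z(1-z)\nu}{q},\quad x\,\partial_xg=-zg .
$$

With $h_v=v\,\partial_vh$, define

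$$
\mathcal R=D^2h-(2+4\eta)Dh,\quad
\mathcal F=\mathcal R-(6z-1)\Big(Dh-\frac{2q}{z}h_v\Big),\quad
\mathcal P=Dh-2(1+\eta)h. \tag{11}
$$

The result, valid for any function $h(r,v)$ and any $a$ and $\Lambda$, is

$$
\boxed{\begin{aligned}
\delta r&=\frac{(1-z)\Delta}{6(6z-1)}\,\mathcal R, &
\frac{\delta\omega}{\omega}&=-\frac{(1-z)^2\Delta}{3r(6z-1)(1+a\nu)}\,\mathcal F,\\
\delta e&=\frac{N\gamma}{4\Xi}\,\mathcal P, &
\delta j&=\frac{N\gamma}{4\Xi\nu}\left[(1+a\nu)\mathcal P+2(1-z)h\right],\\
\delta\chi&=\frac{N^2}{4\nu E^2}\,Dh .
\end{aligned}} \tag{12}
$$

## III. ISCOs AND OSCOs OF THE PARTICLES

### A. Signs of the shifts

The operator $D$ multiplies $r^{-k}v^l$ by $k+l$. Applying it to Eq. (4), and using $v^2=z/(1-z)$ and Eq. (8), gives the first four rows of Table I. Substitution in Eq. (11) gives

$$
\mathcal R=4Dh\,(\eta_r-\eta),\qquad \mathcal F=f\,(\eta_\omega-\eta),\qquad \mathcal P=2h\,(\eta_e-\eta), \tag{13}
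$$

with $f$ and the thresholds listed in the table. The bracket in $\delta j$ equals $2h(1+a\nu)(\eta_j-\eta)$, where

$$
\eta_j=\eta_e+\frac{1-z}{1+a\nu}. \tag{14}
$$

**TABLE I.** Values at an MSCO. The first five rows are in units of $\gamma^2/r^3$ in the spin-induced column and of $\gamma^4/r^6$ in the other two.

| | spin-induced | gravitoelectric | gravitomagnetic |
|---|---|---|---|
| $h$ | $\frac34(1+4z)$ | $1+z+z^2$ | $z$ |
| $Dh$ | $3(1+4z)$ | $6(1+2z+2z^2)$ | $2z(4+z)$ |
| $D^2h$ | $3(3+22z)$ | $12(3+10z+12z^2)$ | $4z(16+9z)$ |
| $h_v$ | $6z$ | $6z(1+z)$ | $2z(1+z)$ |
| $f$ | $24(1-z)$ | $12(1-z)(3+2z)$ | $4(1-z)(1+4z)$ |
| $\eta_r$ | $\dfrac{1+14z}{4(1+4z)}$ | $\dfrac{1+4z+5z^2}{1+2z+2z^2}$ | $\dfrac{6+4z}{4+z}$ |
| $\eta_\omega$ | $\dfrac{1+4z}{4(1-z)}$ | $\dfrac{5(1+2z+4z^2)}{2(1-z)(3+2z)}$ | $\dfrac{z(26+3z+6z^2)}{2(1-z)(1+4z)}$ |
| $\eta_e$ | $1$ | $\dfrac{2+5z+5z^2}{1+z+z^2}$ | $3+z$ |

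Every entry is positive for $0<z<1$. We take $\epsilon>0$, since a negative coupling simply flips all signs. Equations (12)–(14) then prove the following for each of the three quadrupoles and every $\Lambda$.

**(1)** *The impact parameter increases on every ISCO and every OSCO.*

**(2)** *For $X=r,\omega,e,j$, the shift $\delta X$ has the standard sign if $\eta<\eta_X$, vanishes if $\eta=\eta_X$, and has the opposite sign if $\eta>\eta_X$.*

**(3)** *The standard pattern holds on every retrograde MSCO and for every nonrotating black hole*, because $\eta\le0$ there.

### B. Dependence on the black hole parameters

To express criterion (2) through $a$ and $\Lambda$, set $y=\alpha/w$. Then $N\beta=w(1-y)$, so $y<1$ and

$$
\eta=\frac{zy}{1-y},\qquad a\nu=yw^2 .
$$

Inserting Eq. (8) into $N^2=1-\lambda a^2-\lambda r^2-2/r+\alpha^2$ gives

$$
b\,w^2=1-\lambda a^2=1-\tfrac13(1-4z)y^2w^4,\qquad b\equiv\frac{(1-y)^2}{z}+3-4z-y^2 . \tag{15}
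$$

For $z>1/4$ and $y\ne0$, the two roots $w^2$ have reciprocal values of $|\lambda|a^2$, so $\Xi>0$ selects the smaller one. All MSCOs are therefore parametrized by $(z,y)$:

$$
w^2=\frac{2}{b+\sqrt{b^2+\frac43(1-4z)y^2}},\quad r=\frac{3}{4(1-z)w^2},\quad a=ywr,\quad \Lambda=\frac{16}{9}(1-4z)(1-z)^2w^6. \tag{16}
$$

Setting $\eta=\eta_X$ in this parametrization gives the exact curves in the $(a,\Lambda)$ plane on which the shifts change sign.

For $\Lambda=0$, Eq. (16) reduces to

$$
r=r_K(y)\equiv3y^2-8y+6,\qquad a=A(y)\equiv y\sqrt{r_K(y)} .
$$

Since $dA^2/dy=12y(1-y)^2$, $A$ increases from $0$ to $1$ on $0<y<1$. For $X=r,\omega,e$, define $y_X$ by $y_X/(1-y_X)=4\eta_X(1/4)$. Define $y_j$ as the zero of

$$
G(y)=4\eta_e(1/4)+\frac{3r_K}{r_K+y}-\frac{y}{1-y}.
$$

This zero is unique, because $G$ decreases on $(0,1)$ from a positive value to $-\infty$. The critical spins $a_X=A(y_X)$ are listed in Table II.

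**TABLE II.** Thresholds $y_X$, with $a_X$ in parentheses. Decimals are rounded.

| | $r$ | $\omega$ | $e$ | $j$ |
|---|---|---|---|---|
| spin-induced | $9/13$ (0.9541) | $8/11$ (0.9672) | $4/5$ (0.9863) | 0.8538 (0.9944) |
| gravitoelectric | $74/87$ (0.9941) | $20/23$ (0.9960) | $76/83$ (0.9989) | 0.9261 (0.9992) |
| gravitomagnetic | $112/129$ (0.9959) | $217/241$ (0.9982) | $13/14$ (0.9993) | 0.9361 (0.9995) |

In the spin-induced case,

$$
a_r=\frac{9\sqrt{321}}{169},\qquad a_\omega=\frac{8\sqrt{214}}{121},\qquad a_e=\frac{4\sqrt{38}}{25}. \tag{17}
$$

**(4)** *For every $\Lambda\ge0$ and $a<a_X$, the shift $\delta X$ has the standard sign on both the ISCO and the OSCO. The bound is sharp: for $\Lambda=0$ the sign is reversed whenever $a_X<a<1$.*

*Proof.* For $\Lambda=0$, both claims follow from (2), (3) and the monotonicity of $A$. Now let $\Lambda>0$. By (3) we may assume $0<y<1$, and we have $z<1/4$. Equation (15) gives $w^{-2}\ge b$, so

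$$
a^2=\frac{9y^2}{16(1-z)^2w^2}\ge\frac{9y^2\,b}{16(1-z)^2}.
$$

With $p=1-y$,

$$
(1-z)^3\,\partial_z\frac{b}{(1-z)^2}=-\frac{(1-z)(1-2z)}{z^2}p^2+4p-4z\le4z\left[\frac{z}{(1-z)(1-2z)}-1\right]<0 .
$$

The first inequality maximizes over $p$, and the second uses $z\le1/4$. The lower bound on $a^2$ is therefore smallest at $z=1/4$, which gives $a\ge A(y)$. Thus $a<a_X$ implies $y<y_X$.

For $X=r,\omega,e$, the ratio $\eta_X(z)/z$ decreases on $(0,1/4]$ (Appendix C). Hence

$$
\frac\eta z=\frac{y}{1-y}<\frac{y_X}{1-y_X}=4\eta_X(1/4)\le\frac{\eta_X(z)}{z}.
$$

For $X=j$, note that $b$ decreases with $z$, so $w^2\le1/b\le1/r_K(y)$. Together with $(1-z)/z\ge3$, this gives $(\eta_j-\eta)/z\ge G(y)>0$. ∎

**(5)** *For every $\Lambda$ with $-64/9<\Lambda<\frac{100}{9}(\sqrt5-2)^3\approx0.146$, there are subextremal black holes on whose prograde ISCO all of $\delta r,\delta\omega,\delta e,\delta j$ are reversed. There are also subextremal de Sitter black holes on whose prograde OSCO all four are reversed.*

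*Proof.* We first check that the relevant values of $(z,y)$ describe black holes. Equation (8) implies, for any $\rho$,

$$
\Delta(\rho r)=\rho^2\Delta(r)+(1-\rho^2)(a^2-r^2w^2)+\tfrac13r^2w^2(1-\rho)^2\left[3-(1-4z)(2\rho+\rho^2)\right]. \tag{18}
$$

For $0<y<1$, choose $\rho\in(0,1)$ with $\rho^2=zy/(1-y+zy)$. Using $\Delta(r)=r^2w^2(1-y)^2/z$ and $a=ywr$, we find

$$
\Delta(\rho r)=\frac{r^2w^2(1-z)\rho(1-\rho)^3}{3[z+(1-z)\rho^2]}\left[\rho(3+\rho)-4z(1+\rho)(2+\rho)\right]. \tag{19}
$$

For $z\ge1/6$ the last bracket is at most $(\rho-1)(\rho+4)/3<0$. Since $\Delta(0)>0$ and $\Delta(r)>0$, the orbit lies outside a subextremal black hole.

At $y=1$, the radicand in Eq. (16) is $\frac{16}{3}(1-z)(1-3z)$. It is positive for $z<1/3$, and so is $b=2-4z$. As $z$ runs from $1/6$ to $1/3$, $\Lambda$ passes continuously from $\frac{100}{9}(\sqrt5-2)^3$ to $-64/9$. By the intermediate value theorem, any $\Lambda$ in between is also attained for every $y$ close enough to $1$, with $z$ in a fixed compact subinterval of $(1/6,1/3)$. As $y\to1$, $\eta$ diverges while all thresholds stay bounded. This proves the first claim.

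For the second, take $z=1/6$ and $y$ so close to $1$ that $\eta$ exceeds all thresholds. These strict inequalities and $\Delta(\rho r)<0$ persist when $z$ is lowered slightly, and the orbit is then an OSCO. ∎

A sufficiently negative cosmological constant removes the reversal, as shown in Appendix C:

**(6)** *For $\Lambda\le-27$ the standard pattern holds for every admissible $a$.*

The constant in (6) is not optimized. For $-27<\Lambda\le-64/9$ the signs are still decided exactly by (2) and Eq. (16).

### C. Merger of the ISCO and the OSCO

At $z=1/6$ the expansion (10) fails. The meaningful quantity there is the shift, at fixed $a$, of the value $\lambda_c$ at which $DU=D^2U=D^3U=0$.

We have $\partial_\lambda U_0=-(r^2+a^2)/(2g)$. Since $D^3U_0=0$ and $\mathcal L\nu=0$, the first two linearized conditions combine into

$$
\mathcal L\left[gh+\delta\lambda_c\,\frac{r^2+a^2}{g}\right]=0 .
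$$

Equation (9) gives $\mathcal L(1/g)=8q^2/g$ and $\mathcal L(r^2/g)=8r^2(q^2-q+1-z)/g$. Therefore

$$
\delta\Lambda_c=-\frac{3g^2\,\mathcal R}{8\left[r^2\left(q^2-q+\frac56\right)+a^2q^2\right]} . \tag{20}
$$

The denominator is positive. Together with $D\nu\neq0$ and $D^4U_0\ne0$, this shows that the full system is nondegenerate, so Eq. (10) holds for $\Lambda_c$.

The quadrupole lowers $\Lambda_c$ if $\eta<\eta_r(1/6)$ and raises it if $\eta>\eta_r(1/6)$. This threshold is $1/2$, $13/10$ and $8/5$ for the three models. For $a=0$, the geodesic merger occurs at $r=15/2$ and $\Lambda_c=4/5625$ [2]. The spin-induced quadrupole changes this value by the fraction $-\frac{144}{625}Cs^2$.

### D. Comparison with earlier results

For the spin-induced quadrupole at $\Lambda=0$, Eq. (12) becomes, with $r=r_K(y)$,

$$
\begin{aligned}
\delta r&=\frac{2(1-y)(9-13y)}{r^2}, & \frac{\delta\omega}{\omega}&=-\frac{3(1-y)(8-11y)}{r^2(r+y)},\\
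\delta e&=\frac{4-5y}{\sqrt3\,r^{7/2}}, & \delta j&=\frac{2(21-50y+40y^2-12y^3)}{\sqrt3\,r^3}.
\end{aligned} \tag{21}
$$

An explicit counterexample to the standard pattern is $y=6/7$, that is, $a=6\sqrt{66}/49\approx0.9948$ and $r=66/49$. There $\delta r,\delta e,\delta j<0$ and $\delta\omega>0$. The first three signs follow from the radial potential of Ref. [13] alone.

The value $a=0.9$ used in Ref. [13] lies below $a_r$, which explains the signs found there. For the prograde Kerr ISCO with $a=0.9$, $C=1$ and $|s|=0.1$, our formulas shift $(e,j,\chi)$ by $(0.0003,\,0.0027,\,0.0023)$. This agrees with Table II of that paper, averaged over $s=\pm0.1$.

Two differences remain.

- Our radial shift is $0.0020$, against their mean of $0.00235$. Their resultant sets to zero the radial derivatives of the part of the potential independent of $e$ and $j$, although that part contains $s^2/r^3$. Omitting the same derivatives from $\mathcal R$ gives $0.0024$.
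- They take $u^a$ parallel to $p^a$ when computing $\omega$. Equation (6) needs no such assumption.

## IV. CONCLUSIONS

We have obtained the leading quadrupole shifts of the ISCO and the OSCO in closed form for every Kerr–(anti-)de Sitter black hole. This includes the two tidal quadrupoles left open in Ref. [13].

The impact parameter always increases. Each of the other four quantities follows the standard pattern exactly when $a\beta/\sqrt\Delta$ lies below an explicit threshold. For $\Lambda\ge0$ this yields the sharp spin bounds of Table II. In the spin-induced case all four bounds lie below the accretion limit $a\approx0.998$ [17], so the reversal occurs at astrophysically attainable spins.

Our results are first order in the quadrupole couplings and concern radial stability with aligned spin. Equation (12) also applies to other curvature-dependent masses with the same reflection symmetries, such as those describing nonlinear tides. Misaligned spins and finite couplings require a separate analysis.

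## APPENDIX A: DERIVATION OF EQ. (6)

The following is a test-body version of the first law of binary mechanics [18]. Let $k=\partial_t+\omega\partial_\phi$ with $\omega$ constant, and consider

$$
K=p_ak^a+\tfrac12S^{ab}\nabla_ak_b=\mu(\omega j-e).
$$

We regard $K$ as a function on the states that have $S^{ab}p_b=0$, fixed spin length, and mass given by Eq. (3). Take one such state and Lie-drag it along $k$, using $t$ as the parameter. Then

$$
\frac{{\rm D}p_a}{dt}=-p^b\nabla_ak_b,\qquad \frac{{\rm D}S^{ab}}{dt}=S^{cb}\nabla_ck^a+S^{ac}\nabla_ck^b .
$$

Equations (2) and (3) are reparametrization invariant, so we use them with $u=k$.

Every variation of the state combines a displacement $\delta x^a$, with $n$ and $S$ parallel transported, and a Lorentz transformation $\theta_{ab}$ of $n$ and $S$. Because $m$ is a scalar, its change contributes to $\delta K$ the amount

$$
(n\cdot k)\,\delta m=-\tfrac16J^{bcde}\,\delta x^a\nabla_aR_{bcde}-\tfrac23\theta_{ab}R^a{}_{cde}J^{bcde}.
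$$

The remaining contributions are

$$
\delta x^a\left(p^b\nabla_ak_b+\tfrac12S^{bc}\nabla_a\nabla_bk_c\right)+\theta_{ab}\left(k^ap^b+S^{ac}\nabla_ck^b\right).
$$

Using $\nabla_a\nabla_bk_c=R_{cbad}k^d$, the total is

$$
\begin{aligned}
\delta K={}&-\delta x^a\left[\frac{{\rm D}p_a}{dt}+\tfrac12R_{abcd}k^bS^{cd}+\tfrac16J^{bcde}\nabla_aR_{bcde}\right]\\
&+\tfrac12\theta_{ab}\left[\frac{{\rm D}S^{ab}}{dt}-2p^{[a}k^{b]}-\tfrac43R^{[a}{}_{cde}J^{b]cde}\right].
\end{aligned}
$$

The dragged state therefore solves Eq. (2) if and only if $K$ is stationary.

The function $K$ is invariant under equatorial reflection. It is also invariant under $(t,\phi)\to(-t,-\phi)$ combined with $(p,S)\to(-p,-S)$. At an aligned equatorial state with $p^r=0$, only the variations of $r$ and $v$ are even under both maps. Stationarity thus reduces to $dE=\omega\,dL$ in these two variables. Substituting $dE=\partial_rU\,dr+\nu\,dx$ and $dL=dx+a\,dE$ gives Eq. (6).

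## APPENDIX B: POSITIVITY OF THE ORBITAL QUANTITIES

Let $H=(r^2+a^2)^2-a^2\Delta=\Xi r^2(r^2+a^2)+2a^2r$. Since $H>0$, we have $1+\alpha^2>|\alpha|N$. Hence $1+a\nu=1+\alpha^2+\alpha N\beta>0$ for a structureless particle, and by continuity for small $s$ and $\epsilon$. At an MSCO $\nu=w/r>0$, so $\omega>0$.

Suppose $\beta\le0$ at an MSCO. Then $\alpha\ge w$, and Eq. (18), which uses only Eq. (8), gives $\Delta(\rho r)>0$ for all $0<\rho\le1$. This contradicts the existence of a horizon. Hence $\beta>0$, $x>0$ and $E=g+\nu x>0$.

For $a\ge0$ it follows that $L=x+aE>0$. For $a<0$, note that $L$ has the sign of $\omega-\omega_0$, where $\omega_0=-g_{t\phi}/g_{\phi\phi}$. One finds

$$
\Xi\omega_0-a\lambda=\frac{2ar}{H}<0,\qquad \Xi\omega-a\lambda=\frac{\nu-a\lambda}{1+a\nu}>0 .
$$

The last inequality is immediate for $\lambda\ge0$. For $\lambda<0$ it follows from $\nu=\sqrt{r^{-3}-\lambda}>\sqrt{|\lambda|}>|a\lambda|$. Thus $L>0$ and $\chi>0$.

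## APPENDIX C: INEQUALITIES USED IN SEC. III B

*Monotonicity of $\eta_X/z$ on $(0,1/4]$.* For $X=r,e$, divide the numerator in Table I by $z$. In each case the result is a decreasing positive function over a nondecreasing positive one. For $X=\omega$, the logarithmic derivatives of $\eta_\omega/z$ in the three models are

$$
\begin{aligned}
-\frac{1}{z(1+4z)}+\frac1{1-z}&\le-2+\frac43,\\
-\frac{1-4z^2}{z(1+2z+4z^2)}+\frac{1+4z}{(1-z)(3+2z)}&\le-\frac{12}{7}+\frac{16}{21},\\
\frac{3+12z}{26+3z+6z^2}-\frac{3-8z}{(1-z)(1+4z)}&\le\frac3{13}-\frac23 .
\end{aligned}
$$

All three are negative.

*Proof of (6).* Let $z>1/4$. The smallest of all the thresholds is then the spin-induced $\eta_r$. Indeed, it is less than $3/4$, and the spin-induced $\eta_\omega-\eta_r$ is a positive multiple of $6z-1$. All other thresholds exceed $3/4$. A failure of the pattern therefore requires $y>0$ and

$$
\frac1y=1+\frac z\eta\le1+\frac{4z(1+4z)}{1+14z}. \tag{C1}
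$$

Suppose first that $z\le1/3$. Then $b>2-4z\ge2/3$ and $bw^2=1-\lambda a^2<2$, so $w^2<3$. Equation (16) gives $|\Lambda|<48(4z-1)(1-z)^2\le64/9$.

Suppose next that $z\ge1/3$. Then Eq. (C1) gives $1/y\le1+5z/3$, and $\Xi>0$ gives $w^4<3/[(4z-1)y^2]$. Hence

$$
|\Lambda|<\frac{16}{\sqrt3}\,\frac{(1-z)^2(1+5z/3)^3}{\sqrt{4z-1}} .
$$

The logarithmic derivative of the right side is at most $-3+\frac{45}{14}-\frac23<0$. Its value at $z=1/3$ is $\frac{64}{9}\left(\frac{14}{9}\right)^3<27$. In both cases a failure requires $|\Lambda|<27$. ∎
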